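# Stochastic homogenization of non-coercive Hamilton-Jacobi equations in Carnot groups by a midpoint argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Dirr, Dragoni, Mannucci and Marchi on the stochastic homogenization of convex Hamilton-Jacobi equations in Carnot groups. The approximation of horizontal curves by broken lines is replaced by an elementary lemma: a coercive function with a midpoint property attains its minimum on the first layer of the group. Apart from basic facts on Carnot groups, the only result quoted is Kingman's theorem for a single transformation. The proof also removes an additional hypothesis on the Lagrangian and allows any bounded continuous initial datum.

## 1. Introduction

Stochastic homogenization looks for the deterministic equation which governs a random medium on large scales. Here the medium is a Carnot group $\mathbb G=(\mathbb R^N,\circ)$ and the problem is

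$$
\begin{cases}
u^\varepsilon_t+H\big(\delta_{1/\varepsilon}(x),\sigma(x)\nabla u^\varepsilon,\omega\big)=0, & t>0,\ x\in\mathbb G,\\
u^\varepsilon(0,x,\omega)=g(x), & x\in\mathbb G.
\end{cases}\tag{1.1}
$$

The rows of the $m\times N$ matrix $\sigma$ are the horizontal vector fields, and $\delta_{1/\varepsilon}$ is the anisotropic dilation. The Hamiltonian is convex and coercive in its second argument, but for $m<N$ it is not coercive in $\nabla u^\varepsilon$. Dirr, Dragoni, Mannucci and Marchi [DDMM, Theorem 3.2] proved that, in a stationary ergodic medium, $u^\varepsilon$ converges almost surely to the solution of a deterministic problem

$$
\begin{cases}
u_t+\overline H\big(\sigma(x)\nabla u\big)=0, & t>0,\ x\in\mathbb G,\\
u(0,x)=g(x), & x\in\mathbb G.
\end{cases}\tag{1.2}
$$

Their starting point, which is also ours, is the variational method of Souganidis [S] and Rezakhanlou–Tarver [RT]. The subadditive ergodic theorem gives the limit of the minimal action along horizontal lines. The difficulty is that these lines reach only an $m$-dimensional set of endpoints.

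In [DDMM] the other endpoints are reached by approximating horizontal curves with broken lines. This uses Lebesgue points, a covering lemma, estimates for iterated integrals and the Chen–Strichartz formula, with separate constructions for the upper and lower bounds. A further argument proves that the effective Lagrangian is convex, so that a Hopf–Lax formula can be applied.

None of these steps is needed below. We first show that the lower limit of the rescaled action is deterministic, left-invariant and homogeneous. It is then described by one function $\ell^-$ on $\mathbb G$. Cutting a path at half time shows that every $z$ can be written as

$$
z=\delta_{1/2}(a\circ b)\qquad\text{with}\qquad \ell^-(a)+\ell^-(b)\le 2\ell^-(z).
$$

This property alone forces $\ell^-$, tilted by any linear function of the first layer, to attain its minimum at the endpoint of a horizontal line (Lemma 6.1). The limit equation depends only on these minima, so horizontal lines determine it. Convergence of the action for all endpoints and convexity of the effective Lagrangian follow afterwards.

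For periodic problems we refer to [BW] in the Heisenberg group and to [So] for nilpotent group actions. The closest relatives of the random problem are the random versions of Pansu's theorem [P], due to Benjamini–Tessera [BT], Cantrell–Furman [CF] and Coletti–de Lima [CL]. The first uses concentration and approximate midpoints to reduce the question to Pansu's theorem. The other two use polygonal approximation of curves.

Several of our ingredients are borrowed. The estimates of Section 4 and the definition of the effective Lagrangian follow [RT, DDMM]. Section 5 uses a one-dimensional form of the usual Egorov argument for moving the base point (see [AS]). We apply it one generator at a time, in the spirit of [CF], where (2.2) is also used. Extreme points of sublevel sets of $\overline H$ play a role in the Euclidean theory, for instance in [AT]. The principle that affine data determine the limit equation goes back to [LPV]; see also [DK]. Right-invariant distances are used for viscosity solutions in [LMZ]. We have not found Lemma 6.1, or this use of it, in the literature.

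Section 2 fixes the notation and Section 3 states the results. Section 4 gives compactness of the actions, Section 5 contains the ergodic theory, and Section 6 contains the midpoint argument. The proof is completed in Section 7. The Appendix proves the well-posedness of (1.1) and uniqueness for (1.2).

## 2. Preliminaries: Carnot groups

The facts in this section are standard; see [BLU, LD]. A Carnot group of step $r$ is a connected, simply connected Lie group whose Lie algebra splits as $V_1\oplus\dots\oplus V_r$, with $[V_1,V_k]=V_{k+1}$ and $V_{r+1}=0$. In exponential coordinates we write $x=(x^{(1)},\dots,x^{(r)})\in\mathbb R^N$, and the dilations

$$
\delta_a(x)=(ax^{(1)},a^2x^{(2)},\dots,a^rx^{(r)}),\qquad a>0,
$$

are automorphisms. We set $\pi(x)=x^{(1)}\in\mathbb R^m$, and we **identify $q\in\mathbb R^m$ with $(q,0,\dots,0)\in\mathbb G$**. The group law satisfies

$$
(x\circ y)^{(k)}=x^{(k)}+y^{(k)}+Q_k(x,y),\qquad (sx)\circ(tx)=(s+t)x,\tag{2.1}
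$$

where $Q_1=0$ and the polynomial $Q_k$ involves only the layers of $x$ and $y$ of index less than $k$. Thus $\pi$ is a homomorphism, and the $n$-th power of $x$ is $x^n=nx$. In particular

$$
\delta_\varepsilon(x^n)\to s\,\pi(x)\qquad\text{if }\varepsilon\to0\text{ and }\varepsilon n\to s\in[0,\infty).\tag{2.2}
$$

Let $e_1,\dots,e_m$ be the standard basis of $\mathbb R^m$. The horizontal vector fields are $X_i\varphi(x)=\frac{d}{ds}\varphi(x\circ se_i)|_{s=0}$, and $\nabla_{\mathcal X}\varphi=(X_1\varphi,\dots,X_m\varphi)=\sigma\nabla\varphi$.

A Lipschitz curve $\xi$ is *horizontal*, with velocity $\alpha^\xi$, if $\dot\xi=\sum_i\alpha_i^\xi X_i(\xi)$ a.e. In that case $\alpha^\xi$ is the derivative of $\pi(\xi)$. Left translations preserve the velocity, and $s\mapsto\delta_a(\xi(s/a))$ has velocity $\alpha^\xi(s/a)$. The *$\mathcal X$-line* $s\mapsto x\circ sq$ has constant velocity $q$.

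By the Chow–Rashevskii theorem, every point of $\mathbb G$ is a finite product of elements $se_i$ with $s\in\mathbb R$. The Carnot–Carathéodory distance $d(x,y)$ is the infimum of $\int|\alpha^\xi|$ over horizontal curves joining $x$ and $y$. It is left-invariant and homogeneous of degree one under dilations. It induces the Euclidean topology, and its closed balls are compact. Any two points are joined in any time $t>0$ by a geodesic of constant speed $d(x,y)/t$. Clearly $|\pi(x)-\pi(y)|\le d(x,y)$, and $d(q,0)=|q|$ for $q\in\mathbb R^m$.

By homogeneity, $|z^{(k)}|=O(d(z,0)^k)$. For $\varphi\in C^1$, the Euclidean Taylor formula in the variables $h$ and $z=x^{-1}\circ y$ therefore gives

$$
\varphi(t,x)-\varphi(t-h,y)=h\,\varphi_t(t,x)+\nabla_{\mathcal X}\varphi(t,x)\cdot\big(\pi(x)-\pi(y)\big)+o\big(h+d(x,y)\big)\tag{2.3}
$$

as $h\to0^+$ and $y\to x$.

## 3. Statement of the problem

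Let $(\Omega,\mathcal F,\mathbb P)$ be a probability space and let $H:\mathbb G\times\mathbb R^m\times\Omega\to\mathbb R$ be measurable in $\omega$. We assume the following.

**(H1)** $H$ is convex in $p$.

**(H2)** There are $\overline C>0$ and $\overline\lambda>1$ such that $\overline C^{-1}|p|^{\overline\lambda}-\overline C\le H(x,p,\omega)\le\overline C(|p|^{\overline\lambda}+1)$ for all $x,p,\omega$.

**(H3)** $H$ is continuous in $x$.

**(H4)** There are a subgroup $\Gamma\subset\mathbb G$ with $\pi(\Gamma)\supset\mathbb Z^m$ and measure-preserving maps $\tau_\gamma:\Omega\to\Omega$, $\gamma\in\Gamma$, such that

$$
H(\gamma\circ x,p,\omega)=H(x,p,\tau_\gamma\omega).\tag{3.1}
$$

Every event invariant under all the $\tau_\gamma$ has probability $0$ or $1$.

The Lagrangian is the Legendre transform $L(x,q,\omega)=\sup_p\{p\cdot q-H(x,p,\omega)\}$. The minimal action is

$$
L^\varepsilon(x,y,t,\omega)=\inf_\xi\int_0^tL\big(\delta_{1/\varepsilon}(\xi(s)),\alpha^\xi(s),\omega\big)\,ds,\tag{3.2}
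$$

where $\xi$ ranges over the horizontal curves with $\xi(0)=y$ and $\xi(t)=x$.

By a *solution* we mean a viscosity solution which is continuous on $[0,\infty)\times\mathbb G$ and bounded on each strip $[0,T]\times\mathbb G$.

**Theorem 3.1.** *Assume (H1)–(H3), and let $g$ be bounded and continuous. For all $\varepsilon$ and $\omega$, problem (1.1) has exactly one solution. For $t>0$ it is given by*

$$
u^\varepsilon(t,x,\omega)=\min_{y\in\mathbb G}\{g(y)+L^\varepsilon(x,y,t,\omega)\}.
$$

This is proved in the Appendix. The main theorem and its corollary are proved in Section 7.

**Theorem 3.2.** *Assume (H1)–(H4). There is an event $\Omega_0$ of probability one such that, for every $\omega\in\Omega_0$, the following hold.*

1. *For every $q\in\mathbb R^m$, the limit $\overline L(q)=\lim_{\varepsilon\to0^+}L^\varepsilon(q,0,1,\omega)$ exists and does not depend on $\omega$.*
2. *For every bounded continuous $g$, the solutions $u^\varepsilon$ of (1.1) converge locally uniformly on $[0,\infty)\times\mathbb G$ to the unique solution of (1.2), where $\overline H=\overline L^{\,*}$.*

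**Corollary 3.1.** *Under the same assumptions $\overline L$ is convex. For $\omega\in\Omega_0$, locally uniformly in $x$, $y$ and $t>0$,*

$$
L^\varepsilon(x,y,t,\omega)\to\inf_\xi\int_0^t\overline L(\alpha^\xi(s))\,ds,
$$

*with $\xi$ as in (3.2).*

**Remark 3.1.** Theorem 3.2 contains [DDMM, Theorem 3.2], with the same $\overline L$. That theorem also requires a uniform modulus in (H3), a Lipschitz datum, and a condition (L6) comparing $L(x,sq,\omega)$ with $L(x,q,\omega)$.

Assumption (H4) covers both the continuous and the discrete setting of [DDMM], and (3.1) is the form in which stationarity is used there. If (3.1) is assumed only almost surely for each $\gamma$, the proof is unchanged, with invariance of events understood modulo null sets.

By convex duality, $L$ is continuous in $(x,q)$, is convex in $q$, satisfies (3.1), and has $L^*=H$. Subtracting a constant $a$ from $H$ adds $a$ to $L$ and adds $at$ to the actions and solutions. So we may assume from now on that

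$$
c|q|^\lambda\le L(x,q,\omega)\le C(1+|q|^\lambda),\qquad \lambda=\overline\lambda/(\overline\lambda-1)>1,\tag{3.3}
$$

with fixed constants $c,C>0$.

## 4. Properties of $L^\varepsilon(x,y,t,\omega)$

**Definition 4.1.** A *kernel* is a continuous function $S$ on $\mathbb G\times\mathbb G\times(0,\infty)$ such that

$$
c\,t^{1-\lambda}d(x,y)^\lambda\le S(x,y,t)\le C\big(t+t^{1-\lambda}d(x,y)^\lambda\big),\tag{4.1}
$$

$$
S(x,y,t+s)=\min_{z\in\mathbb G}\{S(x,z,t)+S(z,y,s)\}.\tag{4.2}
$$

**Lemma 4.1.** *The functions $L^\varepsilon(\cdot,\omega)$ are kernels. They are equicontinuous on compact sets, uniformly in $\varepsilon$ and $\omega$.*

*Proof.* The lower bound in (4.1) follows from (3.3) and Jensen's inequality. The upper bound is obtained from a geodesic.

For equicontinuity, let $\rho=d(x,x')+d(y,y')+|t-t'|$ satisfy $0<\rho\le t/6$, and put $\kappa=t/(t'-2\rho)$. Then $0\le\kappa-1\le6\rho/t\le1$. Convexity between $q$ and $2q$, together with (3.3), gives

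$$
L(z,\kappa q)\le L(z,q)+(\kappa-1)L(z,2q)\le L(z,q)+C'\frac\rho t\big(1+L(z,q)\big),
$$

where $C'$ depends only on $c,C,\lambda$.

Take a curve from $y$ to $x$ of duration $t$ and run it $\kappa$ times faster. Attach geodesics from $y'$ to $y$ and from $x$ to $x'$, each of duration $\rho$ and hence of speed at most one. The new curve has duration $t'$, so

$$
L^\varepsilon(x',y',t')\le L^\varepsilon(x,y,t)+C'\frac\rho t\big(t+L^\varepsilon(x,y,t)\big)+4C\rho.
$$

Equicontinuity follows from (4.1) and by exchanging the two triples.

Cutting and joining curves gives (4.2) with an infimum. It is attained by continuity and (4.1). ∎

Let $\mathcal S(\omega)$ be the set of locally uniform limits of sequences $L^{\varepsilon_j}(\cdot,\omega)$ with $\varepsilon_j\to0$. By the Arzelà–Ascoli theorem, every such sequence has a convergent subsequence. Each $S\in\mathcal S(\omega)$ is a kernel, because (4.1) confines the minimizers in (4.2) to a compact set independent of $\varepsilon$.

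Dilating and translating curves gives, for $a>0$, $\gamma\in\Gamma$ and $n\in\mathbb N$,

$$
L^{a\varepsilon}(\delta_ax,\delta_ay,at,\omega)=a\,L^\varepsilon(x,y,t,\omega),\tag{4.3}
$$

$$
L^\varepsilon(x,y,t,\tau_\gamma^n\omega)=L^\varepsilon\big(\delta_\varepsilon(\gamma^n)\circ x,\ \delta_\varepsilon(\gamma^n)\circ y,\ t,\ \omega\big).\tag{4.4}
$$

The integral in (3.2) is continuous in $(\xi,\alpha^\xi)$ for the separable topology of $C^0\times L^\lambda(0,t)$. The infimum may thus be taken over a fixed countable family of curves, so $L^\varepsilon$ is measurable in $\omega$. By (4.3) it is continuous in $\varepsilon$, so suprema and infima over $\varepsilon$ are measurable too.

## 5. Upper and lower limits and the effective Lagrangian

We use the subadditive ergodic theorem in the following form, which does not require ergodicity.

**Theorem 5.1** (Kingman [K]). *Let $\tau$ preserve $\mathbb P$, and let $a_n\ge0$ be integrable functions with $a_{n+j}\le a_n+a_j\circ\tau^n$. Then $a_n/n$ converges almost surely and in $L^1$.*

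In particular, as in Birkhoff's theorem, the frequency with which $\tau^n\omega$ visits an event $E$ exists almost surely and has mean $\mathbb P(E)$.

Set

$$
L^-=\liminf_{\varepsilon\to0^+}L^\varepsilon,\qquad L^+=\limsup_{\varepsilon\to0^+}L^\varepsilon.
$$

By Lemma 4.1, both are continuous in $(x,y,t)$.

**Proposition 5.1.** *There are continuous functions $\ell^\pm:\mathbb G\to\mathbb R$ and an event $\Omega_0$ of probability one such that*

$$
L^\pm(x,y,t,\omega)=t\,\ell^\pm\big(\delta_{1/t}(y^{-1}\circ x)\big)\qquad\text{for all }x,y,t\text{ and all }\omega\in\Omega_0.\tag{5.1}
$$

*Moreover, $\ell^-=\ell^+$ on $\mathbb R^m$.*

*Proof.* Let $\gamma\in\Gamma$, and let $n=n(\varepsilon)$ satisfy $\varepsilon n\to s$. By (4.4), (2.2) and equicontinuity,

$$
L^\varepsilon(x,y,t,\tau_\gamma^n\omega)=L^\varepsilon(z\circ x,z\circ y,t,\omega)+o(1),\qquad z=s\,\pi(\gamma).\tag{5.2}
$$

*Step 1: the limits are deterministic.* With $n=1$ and $s=0$, formula (5.2) shows that $L^\pm(x,y,t,\cdot)$ is invariant under every $\tau_\gamma$. It is therefore almost surely constant. Using a countable dense set of triples, we find one event $\Omega_0$ of probability one on which $L^\pm$ do not depend on $\omega$. We drop $\omega$ from their notation.

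*Step 2: they are left-invariant.* Let $I(x,y,t)$ be the interval $[L^-(x,y,t),L^+(x,y,t)]$. Fix $(x,y,t)$, $\gamma\in\Gamma$ and $s,\eta>0$. For small $\varepsilon_0$, the event

$$
E=\big\{\omega:\ \operatorname{dist}\big(L^\varepsilon(x,y,t,\omega),I(x,y,t)\big)\le\eta\ \text{ for all }\varepsilon<\varepsilon_0\big\}
$$

has positive probability. Hence, for some $\omega\in\Omega_0$, the orbit $\tau_\gamma^n\omega$ visits $E$ with positive frequency. Its visit times $n_1<n_2<\dots$ then satisfy $n_{j+1}/n_j\to1$.

Let $n(\varepsilon)$ be the first visit time after $s/\varepsilon$, so that $\varepsilon n(\varepsilon)\to s$. Applying (5.2) and then letting $\eta\to0$, we obtain

$$
I(z\circ x,z\circ y,t)\subset I(x,y,t)\qquad\text{for }z=s\,\pi(\gamma).
$$

The set of $z$ for which this inclusion holds for all $(x,y,t)$ is closed under products. It contains every $se_i$, $s\in\mathbb R$, so it is all of $\mathbb G$. Applying the inclusion to $z^{-1}$ gives equality.

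By (4.3) we also have $L^\pm(\delta_ax,\delta_ay,at)=aL^\pm(x,y,t)$. This proves (5.1) with $\ell^\pm(z)=L^\pm(z,0,1)$.

*Step 3: they agree along $\mathcal X$-lines.* Given $q\in\mathbb Q^m$, choose an integer $k\ge1$ and $\gamma\in\Gamma$ with $\pi(\gamma)=kq$. By (4.1), (4.2) and (4.4), Theorem 5.1 applies to $\tau_\gamma$ and

$$
a_n(\omega)=L^1(\gamma^n,0,nk,\omega).
$$

For $n=\lfloor1/(k\varepsilon)\rfloor$, formulas (4.3) and (2.2) and equicontinuity give

$$
\varepsilon a_n(\omega)=L^\varepsilon\big(\delta_\varepsilon(\gamma^n),0,\varepsilon nk,\omega\big)=L^\varepsilon(q,0,1,\omega)+o(1).
$$

The left-hand side converges almost surely, so $\ell^-(q)=\ell^+(q)$. Continuity extends this to $\mathbb R^m$. ∎

This proves part 1 of Theorem 3.2, with $\overline L=\ell^\pm|_{\mathbb R^m}$. By (4.1), $\overline L$ obeys the bounds (3.3). Hence $\overline H=\overline L^{\,*}$ satisfies (H1)–(H3).

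## 6. The midpoint argument and the effective Hamiltonian

**Lemma 6.1.** *Let $f:\mathbb G\to\mathbb R$ be continuous and tend to $+\infty$ at infinity. Suppose that for every $z\in\mathbb G$ there are $a,b\in\mathbb G$ with*

$$
z=\delta_{1/2}(a\circ b),\qquad f(a)+f(b)\le2f(z).\tag{6.1}
$$

*Then $f$ attains its minimum at a point of $\mathbb R^m$.*

*Proof.* The set $M$ of minimizers is compact and nonempty. Choose $q\in\pi(M)$ of largest Euclidean norm, and let $M_q=\{z\in M:\pi(z)=q\}$.

Let $z\in M_q$ and take $a,b$ as in (6.1). The inequality forces $a,b\in M$. Since $q=\frac12(\pi(a)+\pi(b))$ and $|q|$ is maximal, we get $\pi(a)=\pi(b)=q$. Thus $a,b\in M_q$.

We show by induction on $k=2,\dots,r$ that the $k$-th layer vanishes on $M_q$. Suppose that all points of $M_q$ agree with $(q,0,\dots,0)$ in the layers below $k$. Then $Q_k(a,b)=Q_k(q,q)$, which is zero because $q\circ q=2q$. Hence

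$$
z^{(k)}=2^{-k}\big(a^{(k)}+b^{(k)}\big),\qquad\text{and so}\qquad \max_{z\in M_q}|z^{(k)}|\le2^{1-k}\max_{z\in M_q}|z^{(k)}|.
$$

Since $k\ge2$, this maximum is zero. Therefore $M_q=\{q\}$. ∎

**Example 6.1.** In the Heisenberg group, the third coordinate of $\delta_{1/2}(a\circ b)$ is $\frac14(a_3+b_3)+\frac18(a_1b_2-a_2b_1)$. The choice of $q$ removes the area term. What remains is half of the average of $a_3$ and $b_3$.

For a kernel $S$, define

$$
\mathcal H_S(x,p,t)=\frac1t\max_{y\in\mathbb G}\big\{p\cdot(\pi(x)-\pi(y))-S(x,y,t)\big\}.\tag{6.2}
$$

The maximum exists by (4.1).

**Proposition 6.1.** *If $\omega\in\Omega_0$ and $S\in\mathcal S(\omega)$, then $\mathcal H_S(x,p,t)=\overline H(p)$ for all $x,p,t$.*

*Proof. Step 1: $\ell^-$ satisfies (6.1).* Given $z$, a sequence realizing the lower limit yields $S'\in\mathcal S(\omega)$ with $S'(z,0,1)=\ell^-(z)$. By (4.2), the inequality $S'\ge L^-$ and (5.1), there is $w$ such that

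$$
\ell^-(z)=S'(w,0,\tfrac12)+S'(z,w,\tfrac12)\ge\tfrac12\ell^-(a)+\tfrac12\ell^-(b),
$$

where $a=\delta_2(w)$ and $b=\delta_2(w^{-1}\circ z)$. These points satisfy $\delta_{1/2}(a\circ b)=z$.

*Step 2: tilting.* Since $\pi(z)=\frac12(\pi(a)+\pi(b))$, the function $f=\ell^--p\cdot\pi$ also satisfies (6.1). It is coercive, because $f(z)\ge c\,d(z,0)^\lambda-|p|\,d(z,0)$. Lemma 6.1 gives

$$
\max_{z\in\mathbb G}\{p\cdot\pi(z)-\ell^-(z)\}=\max_{q\in\mathbb R^m}\{p\cdot q-\overline L(q)\}=\overline H(p).
$$

*Step 3: conclusion.* Substitute $z=\delta_{1/t}(y^{-1}\circ x)$ in (6.2), so that $\pi(x)-\pi(y)=t\,\pi(z)$. From $L^-\le S\le L^+$ and (5.1),

$$
\overline H(p)\le\max_z\{p\cdot\pi(z)-\ell^+(z)\}\le\mathcal H_S(x,p,t)\le\max_z\{p\cdot\pi(z)-\ell^-(z)\}=\overline H(p).
$$

The first inequality comes from restricting $z$ to $\mathbb R^m$. ∎

## 7. Homogenization for the Hamilton-Jacobi problem

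Fix a bounded continuous $g$. For a kernel $S$, put

$$
u_S(0,x)=g(x),\qquad u_S(t,x)=\min_{y\in\mathbb G}\{g(y)+S(x,y,t)\}\quad(t>0).
$$

The next lemma is the usual dynamic programming argument, in a form which serves for both (1.1) and (1.2).

**Lemma 7.1.** *Let $S$ be a kernel.*

1. *The function $u_S$ is continuous on $[0,\infty)\times\mathbb G$ and bounded on strips. If kernels $S_j$ converge locally uniformly to $S$, then $u_{S_j}\to u_S$ locally uniformly on $[0,\infty)\times\mathbb G$.*
2. *If $\mathcal H_S(x,p,h)\to F(x,p)$ as $h\to0^+$ for all $x,p$, then $u_S$ is a viscosity solution of $u_t+F(x,\nabla_{\mathcal X}u)=0$.*

*Proof. Part 1.* By (4.1), $-\|g\|_\infty\le u_S(t,x)\le g(x)+Ct$, and every minimizer $y$ satisfies

$$
d(x,y)\le R(t):=\big(c^{-1}t^{\lambda-1}(2\|g\|_\infty+Ct)\big)^{1/\lambda}.
$$

On a compact subset of $(0,\infty)\times\mathbb G$, the minimum may thus be taken over a fixed compact set independent of $S$. This gives continuity and convergence there. Near $t=0$ we use

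$$
|u_S(t,x)-g(x)|\le Ct+\max_{d(x,y)\le R(t)}|g(y)-g(x)|.
$$

The right-hand side does not depend on $S$, and it tends to $0$ with $t$, locally uniformly in $x$.

*Part 2.* Write $u=u_S$ and fix $t>0$ and $x$. By (4.2),

$$
u(t,x)=\min_y\{u(t-h,y)+S(x,y,h)\},\qquad0<h<t.\tag{7.1}
$$

Since $\lambda>1$, the lower bound in (4.1) shows that

$$
S(x,y_h,h)=O\big(h+d(x,y_h)\big)\quad\Longrightarrow\quad d(x,y_h)=O(h).\tag{7.2}
$$

Let $\varphi\in C^1$ and $p=\nabla_{\mathcal X}\varphi(t,x)$.

Suppose that $u-\varphi$ has a local maximum at $(t,x)$. Let $y_h$ be a maximizer for $\mathcal H_S(x,p,h)$. Comparison with $y=x$ gives $S(x,y_h,h)\le Ch+|p|\,d(x,y_h)$, so $d(x,y_h)=O(h)$. For small $h$, (7.1) yields

$$
\varphi(t,x)-\varphi(t-h,y_h)\le u(t,x)-u(t-h,y_h)\le S(x,y_h,h).
$$

By (2.3), $\varphi_t(t,x)+\mathcal H_S(x,p,h)\le o(1)$. This gives the subsolution inequality.

Suppose instead that $u-\varphi$ has a local minimum at $(t,x)$. Let $y_h$ be a minimizer in (7.1). Then $S(x,y_h,h)$ is bounded, so $y_h\to x$ by (4.1). For small $h$,

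$$
S(x,y_h,h)=u(t,x)-u(t-h,y_h)\le\varphi(t,x)-\varphi(t-h,y_h).
$$

By (2.3) and (7.2), $d(x,y_h)=O(h)$. Using (2.3) again, together with (6.2), we get $\varphi_t(t,x)+\mathcal H_S(x,p,h)\ge o(1)$. This gives the supersolution inequality. ∎

*Proof of Theorem 3.2.* Part 1 was proved in Section 5. Let $\omega\in\Omega_0$. Every sequence $\varepsilon_j\to0$ has a subsequence along which $L^{\varepsilon_j}(\cdot,\omega)$ converges to some $S\in\mathcal S(\omega)$. Along it, $u^{\varepsilon_j}\to u_S$ locally uniformly, by Theorem 3.1 and Lemma 7.1(1).

By Proposition 6.1 and Lemma 7.1(2), $u_S$ solves (1.2). That problem has at most one solution, by Proposition 8.1. Hence the whole family converges to this solution. ∎

*Proof of Corollary 3.1.* Let $\overline S$ be the minimal action of the Lagrangian $\overline H^{\,*}=\overline L^{\,**}$, which satisfies (3.3). By Theorem 3.1 applied to $\overline H$, the solution of (1.2) is $u_{\overline S}$. Thus $u_S=u_{\overline S}$ for every $S\in\mathcal S(\omega)$ and every $g$.

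For $g=n\min\{1,d(\cdot,y)\}$ we have $u_S(t,x)\to S(x,y,t)$ as $n\to\infty$, and likewise for $\overline S$. Therefore $\mathcal S(\omega)=\{\overline S\}$, that is, $L^\varepsilon\to\overline S$. Testing with an $\mathcal X$-line gives

$$
\overline L(q)=\overline S(q,0,1)\le\overline L^{\,**}(q)\le\overline L(q).
$$

So $\overline L=\overline L^{\,**}$, and both claims follow. ∎

## 8. Appendix

**Proposition 8.1.** *Let $F(x,p)$ satisfy (H1)–(H3). Let $u$ be a viscosity subsolution and $v$ a viscosity supersolution of $u_t+F(x,\nabla_{\mathcal X}u)=0$, both continuous on $[0,\infty)\times\mathbb G$ and bounded on strips. If $u(0,\cdot)\le v(0,\cdot)$, then $u\le v$.*

*Proof.* By (H1) and (H2), $F$ is locally Lipschitz in $p$, uniformly in $x$. Hence it is jointly continuous.

*Step 1: localization.* The polynomial $P(x)=\sum_k|x^{(k)}|^{2(r!)/k}$ is positive away from $0$ and homogeneous of degree $2(r!)$ under dilations. Each $X_iP$ is homogeneous of degree one less. So $\chi=\log(1+P)$ has bounded horizontal gradient and tends to $+\infty$ at infinity.

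Fix $T>0$. For large $A$, the function

$$
\psi(t,x)=-\chi(x)-A(1+t)-\frac1{T-t},\qquad 0\le t<T,
$$

satisfies $\psi_t+F(x,\nabla_{\mathcal X}\psi)\le-1$ and $\psi(0,\cdot)\le v(0,\cdot)$. For $0<\theta<1$, set $w=(1-\theta)u+\theta\psi$. Since $\psi$ is smooth and $F$ is convex in $p$,

$$
w_t+F(x,\nabla_{\mathcal X}w)\le-\theta
$$

in the viscosity sense. Also $w(0,\cdot)\le v(0,\cdot)$. As $\theta$ and $T$ are arbitrary, it suffices to prove $w\le v$.

*Step 2: doubling the variables.* Suppose that $w-v=\mu>0$ at some point. For $k\ge j\ge1$, $t\in[0,T)$ and $s\in[0,T]$, consider

$$
\Phi(t,x,s,y)=w(t,x)-v(s,y)-j(t-s)^2-k\,|x\circ y^{-1}|^2.
$$

The sets $\{\Phi\ge\mu\}$ are nonempty. They lie in one compact set, independent of $j$ and $k$, on which $t$ stays away from $T$. So $\Phi$ has a maximum point $(t,x,s,y)$, and there $j(t-s)^2+k|x\circ y^{-1}|^2$ is bounded independently of $j,k$.

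If $t=0$ or $s=0$ occurred for arbitrarily large $j$, a limit point would give $w(0,\bar x)-v(0,\bar x)\ge\mu$, which is impossible. We can therefore fix $j$ so large that $t,s\in(0,T)$ for all $k\ge j$.

The term $k|x\circ y^{-1}|^2$ is unchanged when $x$ and $y$ are multiplied on the right by the same element. Its horizontal gradients in $x$ and $y$ are therefore opposite, say $p$ and $-p$. The viscosity inequalities read

$$
2j(t-s)+F(x,p)\le-\theta,\qquad 2j(t-s)+F(y,p)\ge0.
$$

By the first inequality and (H2), $p$ is bounded independently of $k$. As $k\to\infty$, the points $x,y$ stay in a compact set and $|x-y|\to0$. Thus $F(y,p)-F(x,p)\ge\theta$ contradicts the continuity of $F$. ∎

*Proof of Theorem 3.1.* Fix $\varepsilon$ and $\omega$. Put $F(x,p)=H(\delta_{1/\varepsilon}(x),p,\omega)$ and $S=L^\varepsilon(\cdot,\omega)$. Uniqueness follows from Proposition 8.1. By Lemma 7.1, it remains to show that $\mathcal H_S(x,p,h)\to F(x,p)$ as $h\to0^+$.

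The $\mathcal X$-line with velocity $q$ ending at $x$ gives

$$
\liminf_{h\to0^+}\mathcal H_S(x,p,h)\ge p\cdot q-L(\delta_{1/\varepsilon}(x),q,\omega).
$$

The supremum of the right-hand side over $q$ is $F(x,p)$.

Conversely, let $y_h$ be a maximizer for $\mathcal H_S(x,p,h)$. As in Lemma 7.1, $d(x,y_h)=O(h)$, so $S(x,y_h,h)=O(h)$. Take a curve $\xi$ from $y_h$ to $x$ whose action is at most $S(x,y_h,h)+h^2$. By (3.3), its length is at most $h+\int_0^h|\alpha^\xi|^\lambda\,ds=O(h)$. Since $\pi(x)-\pi(y_h)=\int_0^h\alpha^\xi\,ds$,

$$
\begin{aligned}
\mathcal H_S(x,p,h)&\le\frac1h\int_0^h\Big(p\cdot\alpha^\xi-L\big(\delta_{1/\varepsilon}(\xi),\alpha^\xi,\omega\big)\Big)\,ds+h\\
&\le\frac1h\int_0^hF(\xi(s),p)\,ds+h.
\end{aligned}
$$

The last expression tends to $F(x,p)$. ∎

## References

[AS] S. N. Armstrong, P. E. Souganidis, *Stochastic homogenization of level-set convex Hamilton-Jacobi equations*, arXiv:1203.6303.

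[AT] S. N. Armstrong, H. V. Tran, *Stochastic homogenization of viscous Hamilton-Jacobi equations and applications*, arXiv:1310.1749.

[BLU] A. Bonfiglioli, E. Lanconelli, F. Uguzzoni, *Stratified Lie Groups and Potential Theory for their Sub-Laplacians*, Springer, 2007.

[BT] I. Benjamini, R. Tessera, *First passage percolation on nilpotent Cayley graphs*, Electron. J. Probab. 20 (2015), no. 99.

[BW] I. Birindelli, J. Wigniolle, *Homogenization of Hamilton-Jacobi equations in the Heisenberg group*, Commun. Pure Appl. Anal. 2 (2003).

[CF] M. Cantrell, A. Furman, *Asymptotic shapes for ergodic families of metrics on nilpotent groups*, Groups Geom. Dyn. 11 (2017), 1307–1345.

[CL] C. F. Coletti, L. R. de Lima, *Asymptotic shape of subadditive processes on groups of polynomial growth*, arXiv:2312.07811.

[DDMM] N. Dirr, F. Dragoni, P. Mannucci, C. Marchi, *Stochastic homogenization for functionals with anisotropic rescaling and noncoercive Hamilton-Jacobi equations*, SIAM J. Math. Anal. 50 (2018), 5198–5242. Statement numbers refer to arXiv:1707.00553.

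[DK] A. Davini, E. Kosygina, *Homogenization of viscous and non-viscous HJ equations: a remark and an application*, arXiv:1608.01893.

[K] J. F. C. Kingman, *The ergodic theory of subadditive stochastic processes*, J. Roy. Statist. Soc. Ser. B 30 (1968), 499–510.

[LD] E. Le Donne, *Metric Lie Groups. Carnot-Carathéodory spaces from the homogeneous viewpoint*, arXiv:2410.07291.

[LMZ] Q. Liu, J. Manfredi, X. Zhou, *Lipschitz continuity and convexity preserving for solutions of semilinear evolution equations in the Heisenberg group*, arXiv:1603.08986.

[LPV] P.-L. Lions, G. Papanicolaou, S. R. S. Varadhan, *Homogenization of Hamilton-Jacobi equations*, unpublished manuscript.

[P] P. Pansu, *Croissance des boules et des géodésiques fermées dans les nilvariétés*, Ergodic Theory Dynam. Systems 3 (1983), 415–445.

[RT] F. Rezakhanlou, J. E. Tarver, *Homogenization for stochastic Hamilton-Jacobi equations*, Arch. Ration. Mech. Anal. 151 (2000), 277–309.

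[S] P. E. Souganidis, *Stochastic homogenization of Hamilton-Jacobi equations and some applications*, Asymptot. Anal. 20 (1999), 1–11.

[So] A. Sorrentino, *On the homogenization of the Hamilton-Jacobi equation*, arXiv:1904.01359.
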